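\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Up}{\mathrm{Up}}

\title{\bf Temporal Envy-Freeness in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study allocations of indivisible goods or chores that arrive in a known order and must be envy-free up to one item after every arrival (TEF1). Such allocations can fail to exist for three agents, and for chores, Teh (2026) and Chen (2026) ruled out every multiplicative approximation. We show that these obstacles disappear under replication: for every additive instance, there is an integer $r$ such that the instance with $r$ copies of each agent and each item admits an exact TEF1 allocation. The proof rests on a new competitive equilibrium in which the price of an item is a waiting time. It gives each agent a lottery over bundles so that demand equals supply in expectation and every outcome is TEF1.

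We then turn to markets in which all agents may differ. Suppose that the items arrive in $T$ batches of identical copies, and that each agent's positive values or costs lie within a factor $\rho$ of one another. For any number of agents, exact TEF1 is attainable while leaving only $O(\sqrt{\rho q\log(2T)})$ items of a batch of size $q$ unassigned. With at least $24\rho T^{3/2}\ln(4T)$ agents, all items can be assigned so that envy is at most two items after every arrival, and two cannot be replaced by one. In contrast, the ordinal version of temporal fairness can fail in every replica, for any fixed number of removed items.
\end{abstract}

\section{Introduction}

Many institutions divide a stream of resources or duties among a large
population. A food bank passes each day's deliveries on to hundreds of
households, and a hospital assigns each week's night shifts to its staff.
Recipients compare their shares while the process is running, and food that
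has been eaten or a shift that has been worked cannot be reassigned. It is
therefore natural to ask that the allocation be fair at all times.

The usual fairness requirement for indivisible items is \emph{envy-freeness
up to one item} (EF1)~\citep{LiptonEtAl2004,Budish2011,AzizEtAl2022}. An agent
may prefer another agent's bundle, but this envy must vanish once one good is
removed from that bundle or one chore from her own. \emph{Temporal EF1} (TEF1)
asks for EF1 after every arrival, and TEF$k$ permits $k$ removals instead of
one. We work in the informed model~\citep{HeEtAl2019,ElkindEtAl2025}, where
the planner sees the whole sequence at the outset.

For general additive preferences, TEF1 allocations exist with two agents but
need not exist with three. \citet{HeEtAl2019} proved nonexistence for goods.
For chores, \citet{Teh2026} and \citet{Chen2026} showed that, for every
$n\ge3$, not even a finite multiplicative relaxation can be guaranteed.
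Accordingly, the known guarantees of exact TEF1 for more than two agents place
strong restrictions on preferences, such as two item types or generalized
binary values~\citep{ElkindEtAl2025,ChoiLiTeh2026}.

A small example suggests a different route. Table~\ref{tab:example} shows the
nine-chore instance of \citet{Teh2026}, in which every allocation violates
TEF1 by a factor greater than $H-1$. Now add a twin $i'$ of each agent $i$,
and let each chore arrive twice in a row. The workload per agent is unchanged,
and there are more envy constraints than before. Nevertheless, the recipients
in the last two rows form an exact TEF1 allocation for every $H\ge2$
(see Appendix~\ref{app:example}).

\begin{table}[t]
\caption{The costs of \citet{Teh2026}, and a TEF1 allocation once every agent
and every chore is duplicated.}
\label{tab:example}
\centering
\begin{tabular}{l|ccccccccc}
\toprule
 & $c_1$ & $c_2$ & $c_3$ & $c_4$ & $c_5$ & $c_6$ & $c_7$ & $c_8$ & $c_9$\\
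\midrule
Cost to $1$ and $1'$ & $H^2$ & $1$ & $H$ & $H^3$ & $H^5$ & $H^6$ & $H^4$ & $H^7$ & $H^7$\\
Cost to $2$ and $2'$ & $H$ & $H^2$ & $1$ & $H^3$ & $H^4$ & $H^6$ & $H^5$ & $H^7$ & $H^7$\\
Cost to $3$ and $3'$ & $H^3$ & $H$ & $1$ & $H^2$ & $H^5$ & $H^4$ & $H^6$ & $H^7$ & $H^7$\\
\midrule
Recipient of first copy & $1$ & $1'$ & $2$ & $1'$ & $2$ & $3$ & $1$ & $1$ & $2$\\
Recipient of second copy & $2'$ & $3$ & $3'$ & $3'$ & $2'$ & $3'$ & $1'$ & $1'$ & $2'$\\
\bottomrule
\end{tabular}
\end{table}

The standard tools for large markets do not explain this example. Equal
division remains impossible, because there are still three agents for every
copy of a chore. A market with one budget for the entire sequence can give EF1
at the end~\citep{Budish2011}, but an agent who saves for late items may be
far behind in the meantime. A separate market for each day controls that
day's envy, but the exceptional items then add up over the days.

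In this paper, we show that the example reflects a general phenomenon: every
instance of goods or chores has a replica that admits a TEF1 allocation. Real
populations are not exact replicas, which raises a second question. If agents
have arbitrary additive preferences and items merely arrive in bulk, how close
to TEF1 can we get?

\subsection{Our Results}

All of our results hold both for goods and for chores, and none uses a
multiplicative relaxation. We write $T$ for the number of batches of identical
items and $\rho$ for the largest ratio between two positive values or costs
of the same agent.

\paragraph{Every instance has a TEF1 replica.}
Section~\ref{sec:replicas} shows that, for every instance, there is an integer
$r_0$ such that the $r$-fold replica admits a TEF1 allocation whenever $r_0$
divides $r$. This follows from a statement about the original instance. Each
agent can be given a lottery over bundles so that every item is assigned once
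in expectation and every combination of outcomes is TEF1. We obtain the
lotteries from an equilibrium in which items are priced in waiting time.

\paragraph{Two items are necessary and sufficient with many agents.}
Section~\ref{sec:batches} allows all agents to differ. For any number of
agents, some exact TEF1 allocation assigns all but $O(\sqrt{\rho q\log(2T)})$
items of each batch of size $q$. If $n\ge24\rho T^{3/2}\ln(4T)$, a complete
TEF2 allocation exists, however many items there are. Instances of
\citet{Teh2026} show that TEF1 can fail under the same hypothesis. To our
knowledge, the best previous guarantees in this setting remove
$\lceil T/2\rceil$ items~\citep{ChoiLiTeh2026} or, for $m$ goods,
$O(n\log^2m)$ items~\citep{ManurangsiSuksompong2026}.

\paragraph{Ordinal fairness fails in every replica.}
Section~\ref{sec:ordinal} shows that market size does not help every temporal
fairness notion. For each $k$, there is an instance with identical agents in
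which the stochastic-dominance version of TEF$k$ fails in all replicas.

Table~\ref{tab:summary} lists these results. They are existence results, and
they leave open whether a constant number of removals suffices in every
market, large or small. The main text describes the arguments, and the
appendix contains complete proofs.

\begin{table}[t]
\caption{Summary of our results, each valid for goods and for chores. Here
$q_t$ is the size of batch $t$ and $\Lambda=24\rho\ln(4T)$.}
\label{tab:summary}
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}Xll@{}}
\toprule
Result & Market & Ref.\\
\midrule
\multicolumn{3}{@{}l}{\emph{Exact TEF1}}\\
A complete TEF1 allocation exists & $r$-fold replica, $r_0\mid r$ & Thm.~\ref{thm:replica}\\
Lotteries meet the supply in expectation and are always TEF1 & any & Thm.~\ref{thm:lottery}\\
TEF1 with at most $\sqrt{\Lambda\min\{q_t,\rho T\}}$ items of batch $t$ unassigned & any & Thm.~\ref{thm:partial}\\
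\midrule
\multicolumn{3}{@{}l}{\emph{Fairness up to $k$ items}}\\
A complete TEF$k$ allocation exists, for $k\ge2$ & $n\ge\Lambda T^{1+2^{1-k}}$ & Thm.~\ref{thm:complete}\\
For every $k$, ordinal TEF$k$ can fail & all replicas & Prop.~\ref{prop:ordinal}\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Related Work}

\paragraph{Temporal fair division.}
Besides the results above, \citet{CooksonEtAl2025} studied fairness within and
across days, including ordinal notions, and \citet{AmanatidisEtAl2026} studied
buffers that allow arrivals to be reordered. \citet{Chen2026} showed that
proportionality up to one item can always be maintained. His construction is
the closest to ours: he keeps $n$ items active, charges them at an equal rate,
and retires an item when its value has been used up. He runs this process
separately for each agent. Our equilibrium instead has one collection of
active items, which each agent charges at her own rate, and the rates are
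chosen by a fixed-point argument. Sharing the active items is what allows
exact comparisons between bundles. A similar device appears in fair queueing,
where packets are ordered by virtual finishing
times~\citep{DemersEtAl1989,Golestani1994}.

\paragraph{Equilibria and large markets.}
Replica economies go back to Edgeworth and to \citet{DebreuScarf1963}.
Competitive equilibrium from equal incomes gives envy-freeness for divisible
goods~\citep{Varian1974} and for lotteries~\citep{HyllandZeckhauser1979}.
\citet{Budish2011} obtained static EF1 from an equilibrium that clears the
market up to an error independent of the population size, and
Theorem~\ref{thm:partial} can be read as a temporal counterpart of that
result. \citet{NguyenEtAl2023} gave a dynamic version of Budish's equilibrium
in which the agents, rather than the items, arrive over time. Our reduction to
few randomizing agents is the Shapley--Folkman argument~\citep{Starr1969}.

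\paragraph{Many copies or many agents.}
\citet{GorantlaEtAl2023} and \citet{GagushinEtAl2025} established static
envy-freeness when the agents are fixed and every item has enough copies,
subject to a divisibility condition. In our results, an item may have far
fewer copies than there are agents. \citet{FeigeGrinberg2026} studied static
maximin share guarantees for a large number of agents.

\section{Model and Preliminaries}
\label{sec:model}

Let $[k]=\{1,\dots,k\}$. An instance has a set $N=[n]$ of agents and $T\ge1$
\emph{batches}. Batch $t$ consists of $q_t\ge0$ identical items. The items
arrive one at a time, with all of batch $t$ preceding batch $t+1$. Taking
$q_t=1$ for all $t$ gives the usual model, so batches involve no loss of
generality.

Either all items are goods or all are chores. Agent $i$ assigns a
\emph{weight} $w_i(t)\ge0$ to each item of batch $t$, which is her value for a
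good or her cost for a chore. Weights are additive, and $w_i(S)$ denotes the
weight of a set $S$ of items. We let $\rho\ge1$ be the least number such that
$w_i(s)\le\rho\,w_i(t)$ for all $i,s,t$ with $w_i(t)>0$.

An \emph{allocation} gives each item to at most one agent. It is
\emph{complete} if every item has a recipient. Let $w_i^{-k}(S)$ be the least
weight for agent $i$ that can remain after deleting at most $k$ items from
$S$.

\begin{definition}[EF$k$ and TEF$k$]
Bundles $A_1,\dots,A_n$ are \emph{envy-free up to $k$ items} (EF$k$) if, for
all $i,j\in N$,
\[
 w_i^{-k}(A_j)\le w_i(A_i)\quad\text{(goods)},\qquad
 w_i^{-k}(A_i)\le w_i(A_j)\quad\text{(chores)}.
\]
An allocation is \emph{TEF$k$} if, after the arrival of each item, the bundles
received so far are EF$k$.
\end{definition}

In particular, fairness is also required in the middle of a batch.

\begin{definition}[Replica]
The \emph{$r$-fold replica} of an instance has $r$ agents with weights $w_i$
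for each $i\in N$, and $rq_t$ items in batch $t$ for each $t\in[T]$.
\end{definition}

Replication changes neither $T$, nor $\rho$, nor the supply per agent. We will
also use the following standard observation.

\begin{lemma}\label{lem:union}
If a TEF$k$ allocation and a TEF$k'$ allocation assign disjoint sets of items,
their union is TEF$(k+k')$.
\end{lemma}
\begin{proof}
Fix an arrival and two agents, and add the two fairness inequalities. The
claim follows because $w_i^{-(k+k')}(S\cup S')\le w_i^{-k}(S)+w_i^{-k'}(S')$
for disjoint sets $S,S'$.
\end{proof}

\section{Exact TEF1 in Replicated Markets}
\label{sec:replicas}

Our first result extends the example of Table~\ref{tab:example} to all
instances.

\begin{theorem}\label{thm:replica}
For every instance of goods or chores, there is a positive integer
$r_0\le(2\rho\sqrt T)^T$ such that the $r$-fold replica admits a complete TEF1
allocation whenever $r$ is a multiple of $r_0$.
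\end{theorem}

Twins generally receive different bundles, so we look for several bundles per
agent that are all fair relative to one another. We describe a bundle by a
vector $z\in\mathbb Z_{\ge0}^T$, where $z_t$ is its number of items from batch
$t$.

\begin{definition}[Fair menu]
A \emph{menu} consists of a finite nonempty set
$\mathcal B_i\subseteq\mathbb Z_{\ge0}^T$ for each $i\in N$. It is \emph{fair}
if the following holds for every finite list $(i_1,z^1),\dots,(i_p,z^p)$ with
$z^j\in\mathcal B_{i_j}$, repetitions allowed. The instance with weights
$w_{i_1},\dots,w_{i_p}$ and supply vector $z^1+\dots+z^p$ has a TEF1
allocation that gives $z^j$ to the $j$th agent for every $j$.
\end{definition}

\begin{theorem}\label{thm:lottery}
For all weights and every supply vector $q\in\mathbb R_{\ge0}^T$, there are a
fair menu and random bundles $Z^i\in\mathcal B_i$, $i\in N$, such that
\begin{enumerate}
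\item[(a)] $\sum_{i\in N}\E[Z^i]=q$;
\item[(b)] $|z_t-z'_t|\le2\rho$ for all $i$, $t$, and $z,z'\in\mathcal B_i$;
\item[(c)] at most $T$ of the sets $\mathcal B_i$ contain more than one bundle;
\item[(d)] if $q$ is integral, the probabilities $\Pr[Z^i=z]$ have a common
denominator $r_0\le(2\rho\sqrt T)^T$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:replica} follows by giving each bundle $z\in\mathcal B_i$ to
exactly $r\Pr[Z^i=z]$ copies of agent $i$. These numbers are integers by (d),
the bundles add up to $rq$ by (a), and the menu is fair.

To see where the menu comes from, consider chores, and give each agent $i$ a
\emph{benchmark} $U_i$ that grows over time. Whoever performs a chore is paid
with a period of rest. When a chore arrives, each agent bids the time that her
benchmark will need to grow by her cost for it. The lowest bidder takes the
chore, waits for the time she bid, and must then take another chore.

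Suppose that every agent's waiting periods follow one another without gaps or
overlaps. Apart from her latest chore, agent $i$'s own chores then cost her at
most the current value of $U_i$. Every other agent has chores whose waiting
periods cover the entire past. Since $i$'s bid for each of them was at least
the winning bid, they cost her at least $U_i$ in total. This is EF1. For goods,
waiting is a payment, and each item goes to the agent who is willing to wait
longest.

The difficulty is to choose benchmarks under which each agent wins an item
exactly when her previous wait ends. The counterexamples to TEF1 show that
this cannot always be done. We therefore release the items in tiny portions
and only ask that each agent be waiting on a total amount of one item. The
growth rates of the benchmarks then act as prices for this unit of capacity,
and Brouwer's theorem supplies equilibrium rates. Each agent's portions form a
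unit flow through time, whose path decomposition is her lottery. The expected
error of a path vanishes as the portions shrink. Since only finitely many
bundles matter, a sufficiently small error is no error at all.
Appendix~\ref{app:replicas} gives the full proof.

\section{Arbitrary Agents and Large Batches}
\label{sec:batches}

Theorem~\ref{thm:lottery} does not require any two agents to be alike. If the
agents draw their bundles independently, the outcome is always fair, but the
demand for a batch may differ from its supply. Computing the lotteries for a
slightly smaller supply avoids shortages. Throughout this section, let
$\Lambda=24\rho\ln(4T)$.

\begin{theorem}\label{thm:partial}
Every instance of goods or chores admits a TEF1 allocation that leaves at most
$\sqrt{\Lambda\min\{q_t,\rho T\}}$ items of each batch $t$ unassigned.
\end{theorem}

Thus a $(1-\delta)$ fraction of every batch can be assigned under exact TEF1
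as soon as each batch has $\Lambda/\delta^2$ items. This threshold is
logarithmic in the number of batches and independent of the number of agents.

The number of unassigned items is also bounded independently of the batch
sizes. With enough agents, we can therefore give these items to distinct
recipients, at the price of one more removal. Applying
Theorem~\ref{thm:partial} repeatedly before this last step reduces the number
of agents needed.

\begin{theorem}\label{thm:complete}
Let $k\ge2$. Every instance of goods or chores with
$n\ge\Lambda T^{1+2^{1-k}}$ admits a complete TEF$k$ allocation. In
particular, a complete TEF2 allocation exists whenever
$n\ge24\rho T^{3/2}\ln(4T)$.
\end{theorem}

Hence all sufficiently large replicas of an instance admit a complete TEF2
allocation, with no divisibility condition. Appendix~\ref{app:batches} proves
both theorems.

The second removal cannot be avoided. For every $n\ge4$,
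\citet[Corollary~4.2]{Teh2026} constructs a chores instance with $\rho\le2$
and no complete TEF1 allocation. It consists of a run of $n-3$ identical
chores, $O(\log n)$ single chores, and $O(\log n)$ runs of $n-1$ identical
chores. It therefore has $T=O(\log n)$ batches and satisfies the hypothesis of
Theorem~\ref{thm:complete} with $k=2$ for all large $n$. So two is exactly the
number of removals needed in this regime.

\section{Ordinal Fairness in Large Markets}
\label{sec:ordinal}

Our equilibrium uses the numerical weights. One might hope that, in a large
market, rankings would be enough, as they are for static EF1. Call an
allocation among identical agents \emph{ordinally TEF$k$} if, after every
arrival and for every threshold $\theta$, the numbers of items of weight at
least $\theta$ in any two bundles differ by at most $k$. This is the
stochastic-dominance version of TEF$k$~\citep[cf.][]{CooksonEtAl2025}, and it
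is the same for goods and for chores.

\begin{proposition}\label{prop:ordinal}
For every $k\ge1$, there is an instance with identical agents, $\rho\le2$, and
$2^{O(k)}$ items, no replica of which admits a complete ordinally TEF$k$
allocation.
\end{proposition}

The proof, in Appendix~\ref{app:ordinal}, places the items on a grid whose
axes are arrival time and rank. Each bundle would have to contain nearly its
share of every corner rectangle, which a theorem of \citet{Schmidt1972}
forbids. This obstruction concerns a single bundle, so adding agents and items
in proportion does not remove it. By Theorem~\ref{thm:lottery}, no obstruction
of this kind exists for TEF1 itself.

\section{Conclusion}

We have shown that the nonexistence of TEF1 allocations is a rounding effect.
Every additive instance has bundles that are mutually TEF1 and meet the supply
in expectation. A suitable replica therefore admits an exact TEF1 allocation,
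large batches can be assigned almost completely under exact TEF1, and two
removals suffice when agents are numerous relative to batches.

Several questions are left open. We have not determined whether a constant
number of removals suffices for all instances, including those in which all
items differ. Theorem~\ref{thm:complete} shows that any counterexample to TEF2
must have $24\rho T^{3/2}\ln(4T)>n$. A first step would be to remove the
dependence on $\rho$. Is the divisibility condition in
Theorem~\ref{thm:replica} necessary for large $r$, and does the theorem extend
to mixtures of goods and chores? Finally, our proof uses a fixed-point
theorem; can the lotteries be computed in polynomial time?

\clearpage
\appendix

\section{Omitted Proofs from Section~\ref{sec:replicas}}
\label{app:replicas}

We first construct an equilibrium for small portions of items. We then turn it
into lotteries and let the portions shrink.

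Call batch $t$ \emph{trivial} if $q_t=0$, if it consists of chores that some
agent weights at zero, or if it consists of goods that all agents weight at
zero. We delete the trivial batches for now and restore them in
Appendix~\ref{app:completion}. Until then, we assume that some batch remains.
Let $Q>0$ be the remaining total supply, and let $w_{\min}$ and $w_{\max}$ be
the smallest and largest remaining positive weights.

\subsection{Waiting-Time Equilibria}

Fix $0<\varepsilon\le1$. Cut each batch into portions of size at most
$\varepsilon$, and release the portions in arrival order at \emph{steps}
$1,\dots,X$. Let $s_a$ be the amount released at step $a$, and let $w_{i,a}$
be agent $i$'s weight for one whole item of that batch. By splitting one
portion if necessary, we ensure that
\begin{equation}\label{eq:x0}
 s_1+\dots+s_{x_0}=\min\{n,Q\}\qquad\text{for some }x_0\in[X].
\end{equation}

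Agent $i$'s benchmark grows at step $x$ by a \emph{rate} $\mu_i(x)\ge0$. Write
$\mu_i[a,e]=\sum_{x=a}^e\mu_i(x)$, which is zero when $e<a$. A \emph{contract}
is a pair $(a,e)$ with $a\in[X]$ and $a\le e\le X+1$. It stands for an item
released at step $a$ whose waiting period \emph{ends} at step $e$, and it
\emph{covers} the steps $a,\dots,e-1$. Let $f_i(a,e)\ge0$ be the amount of this
contract held by agent $i$. Her \emph{load} at step $x$ is
\[
 L_i(x)=\sum_{(a,e):\,a\le x<e}f_i(a,e).
\]
With $L_i(0)=0$, we have
\begin{equation}\label{eq:load}
 L_i(x)=L_i(x-1)+\sum_{e\ge x}f_i(x,e)-\sum_{a\le x}f_i(a,x).
\end{equation}

To treat goods and chores together, we name the agents who need a lower bound,
and those who need an upper bound, on their weight for $i$'s bundle:
\[
 \Low(i)=\{i\},\ \ \Up(i)=N\quad\text{for goods};\qquad
 \Low(i)=N,\ \ \Up(i)=\{i\}\quad\text{for chores}.
\]
In both cases, $i$ belongs to both sets.

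\begin{definition}
The pair $(\mu,f)$ is an \emph{$\varepsilon$-equilibrium} if the following
conditions hold.
\begin{enumerate}
\item[(E1)] $\sum_{i,e}f_i(a,e)=s_a$ for every $a\in[X]$.
\item[(E2)] $L_i(x)\le1$ for all $i$ and $x$, with equality if $\mu_h(x)>0$
for some $h\in\Low(i)$.
\item[(E3)] If $f_i(a,e)>0$, then $w_{i,a}>0$, and
$\mu_h[a,e-1]\le(1+\varepsilon)w_{h,a}$ for all $h\in\Low(i)$.
\item[(E4)] If $f_i(a,e)>0$ and $e\le X$, then $\mu_i(e)>0$, and
$w_{h,a}\le\mu_h[a,e]$ for all $h\in\Up(i)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:equilibrium}
An $\varepsilon$-equilibrium exists, both for goods and for chores.
\end{lemma}

\begin{proof}
Let $M=2w_{\max}$. We define $f$ for arbitrary rates in $[0,M]$ and then choose
the rates by a fixed-point argument.

\paragraph{The auction.}
Fix a step $a$ and a number $\xi\in[1,1+\varepsilon]$. Each agent $i$ with
$w_{i,a}>0$ bids the least step $e_i\in\{a,\dots,X\}$ such that
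$\mu_i[a,e_i]\ge\xi w_{i,a}$, or $e_i=X+1$ if there is none. Since the batch is
nontrivial, someone bids, and for chores everyone bids. The winning bid $e$ is
the largest bid for goods and the smallest bid for chores. The winner is the
lowest-indexed agent who bids $e$, with one exception. If a chore has winning
bid $X+1$, so that all agents bid $X+1$, the winner is drawn from a probability
vector $y=(y_i)_{i\in N}$ that we choose below. Let $\xi$ be uniform on
$[1,1+\varepsilon]$, and set
\[
 f_i(a,e)=s_a\Pr[\text{agent $i$ wins at step $a$ with bid $e$}].
\]

Condition (E1) is immediate. Every bidder $h$ satisfies
$\mu_h[a,e_h-1]<\xi w_{h,a}$. If $e_h\le X$, she also satisfies
$\mu_h[a,e_h]\ge\xi w_{h,a}$, and hence $\mu_h(e_h)>0$. Suppose that $i$ wins
with bid $e$. Every agent in $\Low(i)$ bids at least $e$, which gives (E3).
Every agent in $\Up(i)$ either bids at most $e$ or has weight zero, which gives
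(E4). It remains to obtain (E2).

The amounts $f_i(a,e)$ are continuous in $(\mu,y)$. Indeed, for given $\mu$,
only finitely many $\xi$ satisfy $\xi w_{i,a}=\mu_i[a,x]$ for some bidder $i$
and step $x$. For every other $\xi$, all bids are constant in a neighborhood of
$\mu$, so dominated convergence applies. We also have
\begin{equation}\label{eq:top}
 \mu_i(x)=M\quad\Longrightarrow\quad L_i(x)=0,
\end{equation}
because all of agent $i$'s bids at steps $a\le x$ are then at most $x$. Below,
$\langle u\rangle$ denotes the point of $[0,M]$ closest to $u$.

\paragraph{Goods.}
By Brouwer's theorem, the map that replaces each $\mu_i(x)$ by
$\langle\mu_i(x)+L_i(x)-1\rangle$ has a fixed point. At this point, $L_i(x)>1$
would force $\mu_i(x)=M$, contradicting \eqref{eq:top}. Moreover, $L_i(x)<1$
forces $\mu_i(x)=0$. This is (E2).

\paragraph{Chores.}
Here all agents must have load one whenever any benchmark grows. Fix
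$\mu_i(x)=0$ for all $i$ and all $x\le x_0$. Consider the map that replaces
each $\mu_i(x)$ with $x>x_0$ by
\[
 \langle\mu_i(x)+L_i(x)-L_i(x-1)\rangle,
\]
and replaces $y$ by the Euclidean projection of $(y_i-L_i(x_0))_{i\in N}$ onto
the probability simplex. Take a fixed point, again by Brouwer's theorem. The
optimality condition for the projection says that $y$ minimizes
$\sum_iy'_iL_i(x_0)$ over all probability vectors $y'$. Thus $y_i>0$ only if
$L_i(x_0)$ is smallest among all agents.

Let $x>x_0$. If $L_i(x)>L_i(x-1)$, then $\mu_i(x)=M$, contradicting
\eqref{eq:top}. If $L_i(x)<L_i(x-1)$, then $\mu_i(x)=0$. By (E4), agent $i$
then holds no contract ending at $x$, contradicting \eqref{eq:load}. Hence
$L_i(x)=L_i(x_0)$ for all $x\ge x_0$.

By (E4), no contract with positive amount ends at a step $x\le x_0$. So loads
are nondecreasing up to $x_0$, and $\sum_iL_i(x_0)=\min\{n,Q\}$ by
\eqref{eq:x0}. The contracts covering step $X$ are those ending at $X+1$, and
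they are divided in the proportions $y$. Therefore
\[
 L_i(x_0)=L_i(X)=y_i\sum_{j\in N}L_j(X)=y_i\min\{n,Q\}.
\]
It follows that every positive coordinate of $y$ is a smallest coordinate, so
$y$ is uniform. All loads from step $x_0$ onward thus equal $\min\{1,Q/n\}$. If
$Q\ge n$, this proves (E2). If $Q<n$, then $x_0=X$ and all rates are zero, so
(E2) holds as well.
\end{proof}

\subsection{From an Equilibrium to Lotteries}

Fix an $\varepsilon$-equilibrium, and let $C=2w_{\max}Q$, which does not depend
on $\varepsilon$. For every agent $h$, conditions (E2), (E3), and (E1) give
\begin{equation}\label{eq:total}
 \mu_h[1,X]=\sum_{x}\mu_h(x)L_h(x)=\sum_{(a,e)}f_h(a,e)\,\mu_h[a,e-1]\le C.
\end{equation}
Furthermore, only a small amount ends at any one step:
\begin{equation}\label{eq:ending}
 \sum_{a\le x}f_i(a,x)\le\varepsilon\qquad\text{for all }i\in N,\ x\in[X].
\end{equation}
Indeed, if this sum is positive, then $\mu_i(x)>0$ by (E4), so
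$L_i(x)=1\ge L_i(x-1)$ by (E2). By \eqref{eq:load}, the sum is then at most
$\sum_ef_i(x,e)\le s_x\le\varepsilon$.

A \emph{schedule} for agent $i$ is a set $S$ of contracts, each with
$f_i(a,e)>0$, that covers every step at most once and every step with
$L_i(x)=1$ exactly once. Each contract in $S$ represents one whole item, and
$z(S)$ denotes the resulting bundle. The \emph{error} of $S$ is
\[
 \Gamma(S)=\sum_{(a,e)\in S:\,e\le X}\ \sum_{h\in N}\mu_h(e).
\]

\begin{lemma}\label{lem:flow}
Each agent $i$ has a random schedule $S_i$ with $\Pr[(a,e)\in S_i]=f_i(a,e)$
for every contract $(a,e)$. These schedules satisfy $\sum_i\E[z(S_i)]=q$ and
$\E[\Gamma(S_i)]\le\varepsilon nC$.
\end{lemma}

\begin{proof}
Form a directed multigraph on the nodes $1,\dots,X+1$. For each contract with
$a<e$, add an arc from $a$ to $e$ with flow $f_i(a,e)$. For each $x\in[X]$, add
an idle arc from $x$ to $x+1$ with flow $1-L_i(x)\ge0$. All arcs point forward,
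and exactly one unit of flow leaves $[x]$ for every $x\in[X]$. This is
therefore a unit flow from $1$ to $X+1$, and it is a convex combination of
paths whose arcs have positive flow.

Draw a path from this combination and keep its non-idle arcs. They cover each
step at most once. They also cover every step with $L_i(x)=1$, since the idle
arc at such a step has no flow. Finally, add each contract $(a,a)$
independently with probability $f_i(a,a)\le\varepsilon\le1$. These contracts
cover no step, so we obtain a schedule with the required probabilities. The
first expectation follows from (E1), and the second from \eqref{eq:total} and
\eqref{eq:ending}.
\end{proof}

The next lemma compares a schedule with the benchmarks.

\begin{lemma}\label{lem:benchmark}
Let $S$ be a schedule for agent $i$, and let $x\in[X]$. Then
\begin{align}
 \sum_{(a,e)\in S:\,a<x}w_{h,a}&\ge\mu_h[1,x-1]-\varepsilon C
 &&\text{for all }h\in\Low(i),\label{eq:lower}\\
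 \sum_{(a,e)\in S:\,e\le x}w_{h,a}&\le\mu_h[1,x-1]+\Gamma(S)
 &&\text{for all }h\in\Up(i).\label{eq:upper}
\end{align}
Moreover, $|S|\le1+(C+\Gamma(S))/w_{\min}$.
\end{lemma}

\begin{proof}
Let $h\in\Low(i)$. By (E2), each step before $x$ at which $\mu_h$ is positive
is covered by a contract of $S$, and this contract has $a<x$. By (E3),
\[
 \mu_h[1,x-1]\le\sum_{(a,e)\in S:\,a<x}\mu_h[a,e-1]
 \le(1+\varepsilon)\sum_{(a,e)\in S:\,a<x}w_{h,a}.
\]
Together with \eqref{eq:total} and $1/(1+\varepsilon)\ge1-\varepsilon$, this
gives \eqref{eq:lower}.

Now let $h\in\Up(i)$. By (E4), each contract of $S$ with $e\le x$ satisfies
$w_{h,a}\le\mu_h[a,e-1]+\mu_h(e)$. These contracts cover disjoint sets of steps
before $x$, so summing gives \eqref{eq:upper}.

For the last claim, apply \eqref{eq:upper} with $h=i$ and $x=X$. Each term on
the left is at least $w_{\min}$ by (E3). At most one contract of $S$ ends at
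$X+1$, because every such contract covers step $X$.
\end{proof}

\subsection{Obtaining Exact Fairness}

Call a schedule \emph{accurate} if $\Gamma(S)\le\sqrt\varepsilon$, and let
$\mathcal B_i^\varepsilon$ be the set of bundles $z(S)$ of accurate schedules
for agent $i$. By Lemma~\ref{lem:benchmark}, each such bundle has at most
$B=1+(C+1)/w_{\min}$ items. Let $\mathcal Z$ be the finite set of all bundles
with at most $B$ items. Let $\gamma$ be the least positive difference between
the weights that one agent assigns to two bundles of $\mathcal Z$. Neither
$\mathcal Z$ nor $\gamma$ depends on $\varepsilon$.

\begin{lemma}\label{lem:fair}
For all sufficiently small $\varepsilon$, the sets
$\mathcal B_1^\varepsilon,\dots,\mathcal B_n^\varepsilon$ form a fair menu.
\end{lemma}

\begin{proof}
Assume that $nC\sqrt\varepsilon<1$ and $\varepsilon C+\sqrt\varepsilon<\gamma$.
The first inequality and Lemma~\ref{lem:flow} show that every agent has an
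accurate schedule, so the sets are nonempty.

Take a list $(i_1,z^1),\dots,(i_p,z^p)$ with
$z^j\in\mathcal B_{i_j}^\varepsilon$. For each $j$, choose an accurate schedule
$S^j$ for $i_j$ with $z(S^j)=z^j$. Hand out one item for each contract in these
schedules, in nondecreasing order of release step and with ties broken
arbitrarily. Steps are ordered by batch, so this respects the arrival order.

Consider the moment just after an item with release step $x$ is handed out.
Each agent holds all of her items with $a<x$ and none with $a>x$. At most one
item in her current bundle has $e>x$, because its contract covers step $x$.
Call this item, if it exists, her \emph{open} item.

Fix agents $j,j'$ in the list, and let $h=i_j$. For chores, we have
$h\in\Up(i_j)$ and $h\in\Low(i_{j'})$. By \eqref{eq:upper}, agent $j$'s own
bundle without its open item costs her at most
$\mu_h[1,x-1]+\sqrt\varepsilon$. By \eqref{eq:lower}, the bundle of $j'$ costs
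her at least $\mu_h[1,x-1]-\varepsilon C$. For goods, we have $h\in\Up(i_{j'})$
and $h\in\Low(i_j)$. The same upper bound then applies to the bundle of $j'$
without its open item, and the same lower bound applies to the bundle of $j$.

In either case, the first weight exceeds the second by less than $\gamma$. Both
bundles belong to $\mathcal Z$, so the first weight does not exceed the second
at all. This is the EF1 inequality of $j$ toward $j'$.
\end{proof}

\begin{lemma}\label{lem:hull}
There is an $\varepsilon$ such that the menu
$(\mathcal B_i^\varepsilon)_{i\in N}$ is fair and
$q\in\sum_{i\in N}\operatorname{conv}(\mathcal B_i^\varepsilon)$.
\end{lemma}

\begin{proof}
For each $\varepsilon$, fix an equilibrium and the random schedules of
Lemma~\ref{lem:flow}. Let $F_i$ be the event that $S_i$ is not accurate.
Markov's inequality gives $\Pr[F_i]\le nC\sqrt\varepsilon$. By the size bound
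in Lemma~\ref{lem:benchmark},
\[
 \E\bigl[|S_i|\,\mathbf 1_{F_i}\bigr]
 \le\Bigl(1+\frac{C}{w_{\min}}\Bigr)nC\sqrt\varepsilon
 +\frac{\varepsilon nC}{w_{\min}}.
\]
Both bounds tend to zero with $\varepsilon$. The nonnegative vectors
$\E[z(S_i)]$ sum to $q$, so
\[
 q^\varepsilon:=\sum_{i\in N}\E[z(S_i)\mid S_i\text{ is accurate}]
 =\sum_{i\in N}\frac{\E[z(S_i)]-\E[z(S_i)\mathbf 1_{F_i}]}{1-\Pr[F_i]}
\]
converges to $q$. By definition,
$q^\varepsilon\in\sum_i\operatorname{conv}(\mathcal B_i^\varepsilon)$.

Only finitely many menus consist of subsets of $\mathcal Z$. Hence one menu
occurs along a sequence of values of $\varepsilon$ tending to zero. It is fair
by Lemma~\ref{lem:fair}. The sum of its convex hulls is closed, and therefore
contains $q$.
\end{proof}

\subsection{Completing the Proof}
\label{app:completion}

\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
Take the menu of Lemma~\ref{lem:hull}, or the menu of empty bundles if all
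batches are trivial.

\paragraph{Trivial batches.}
If $q_t=0$, set $z_t=0$ in every bundle. For every other trivial batch $t$,
choose an agent $i$ with $w_i(t)=0$. Replace each of her bundles by the
versions with $z_t=\lfloor q_t\rfloor$ and $z_t=\lceil q_t\rceil$, and set
$z_t=0$ for the other agents. The menu remains fair. For goods, the added items
have no value to anyone. For chores, they cost their recipient nothing and can
only make her bundle more costly to others. The full vector $q$ now lies in
$\sum_i\operatorname{conv}(\mathcal B_i)$, which gives lotteries satisfying
(a).

\paragraph{Bundles of the same agent are close.}
Let $z,z'\in\mathcal B_i$. If $w_i(t)=0$, then $|z_t-z'_t|\le1$ by (E3) and the
previous paragraph. Suppose that $w_i(t)>0$, and apply fairness of the menu to
the list $(i,z),(i,z')$. At every moment, the weights of these two identical
agents' bundles differ by at most $\max_sw_i(s)$. Using this just before and
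just after batch $t$ gives
\[
 w_i(t)\,|z_t-z'_t|\le2\max_sw_i(s)\le2\rho\,w_i(t).
\]
This proves (b).

\paragraph{Few agents randomize.}
Among all lotteries on this menu satisfying (a), choose ones whose supports
have the least total size, and restrict each $\mathcal B_i$ to the support.
This preserves fairness and (b). Fix a bundle $\bar z^i\in\mathcal B_i$ for
each $i$, and write $\lambda_{i,z}=\Pr[Z^i=z]$. Condition (a) becomes
\begin{equation}\label{eq:system}
 \sum_{i\in N}\ \sum_{z\in\mathcal B_i\setminus\{\bar z^i\}}
 \lambda_{i,z}\,(z-\bar z^i)=q-\sum_{i\in N}\bar z^i.
\end{equation}
The vectors $z-\bar z^i$ on the left are linearly independent. Otherwise, we
could move the probabilities along a linear dependence, adjusting each
$\lambda_{i,\bar z^i}$ so that they still sum to one, until some probability
became zero. Hence the number $d$ of these vectors is at most $T$, which proves
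(c).

\paragraph{The common denominator.}
Suppose that $q$ is integral. If $d=0$, take $r_0=1$. Otherwise, choose $d$
equations of \eqref{eq:system} with a nonsingular coefficient matrix, and let
$r_0$ be the absolute value of its determinant. By Cramer's rule, all
probabilities in \eqref{eq:system} are multiples of $1/r_0$, and hence so are
the probabilities $\lambda_{i,\bar z^i}$. The matrix has integer entries of
absolute value at most $2\rho$, so Hadamard's inequality gives
$r_0\le(2\rho\sqrt d)^d\le(2\rho\sqrt T)^T$. This proves (d).
\end{proof}

\subsection{The Allocation in Table~\ref{tab:example}}
\label{app:example}

The first six chores go to distinct agents. Afterwards, only the recipient of a
chore can newly violate EF1. For each remaining arrival, the following table
gives the recipient's cost after removing her most costly chore, followed by
her least cost for another bundle.
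\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\text{First copy}}&\multicolumn{2}{c}{\text{Second copy}}\\
 &\text{own}&\text{other}&\text{own}&\text{other}\\ \hline
 c_4&1&1&1&1\\
 c_5&1&H&H&H\\
 c_6&H&1+H^2&1+H^2&H+H^2\\
 c_7&H^2&1+H^3&1+H^3&H^2+H^4\\
 c_8&H^2+H^4&1+H^3+H^4&1+H^3+H^4&H+H^5\\
 c_9&1+H^4&H+H^4&H+H^4&H^2+H^6
\end{array}
\]
For $H\ge2$, the first entry of each pair is at most the second.

\section{Omitted Proofs from Section~\ref{sec:batches}}
\label{app:batches}

We use the inequalities of Hoeffding and
Bernstein~\citep[see][Chapter~2]{BoucheronEtAl2013}. Let $Y$ be a sum of
independent random variables with values in $[0,1]$, at most $T$ of which are
nonconstant, and suppose that $\operatorname{Var}[Y]\le V$. Then, for every
$u>0$,
\begin{equation}\label{eq:concentration}
 \Pr\bigl[|Y-\E[Y]|\ge u\bigr]\le
 2\exp\left(-\max\left\{\frac{2u^2}{T},\ \frac{u^2}{2V+2u/3}\right\}\right).
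\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $\ell_t=\sqrt{\Lambda\min\{q_t,\rho T\}}$. Set $q'_t=q_t-\ell_t/2$ if
$\ell_t<q_t$, and $q'_t=0$ otherwise. Apply Theorem~\ref{thm:lottery} with
supply $q'$, draw the bundles independently, and let $D_t=\sum_iZ^i_t$ be the
demand for batch $t$. We show that, with positive probability,
\begin{equation}\label{eq:demand}
 q_t-\ell_t\le D_t\le q_t\qquad\text{for all }t\in[T].
\end{equation}

If $\ell_t\ge q_t$, then $D_t$ is nonnegative with mean zero. It is therefore
zero with probability one, and \eqref{eq:demand} holds for $t$. Suppose that
$\ell_t<q_t$, and let
\[
 Y_i=\frac{Z^i_t-\min_{z\in\mathcal B_i}z_t}{2\rho},\qquad Y=\sum_{i\in N}Y_i.
\]
By parts (b) and (c) of Theorem~\ref{thm:lottery}, each $Y_i$ lies in $[0,1]$,
and at most $T$ of them are nonconstant. By part (a),
$\operatorname{Var}[Y]\le\E[Y]\le q_t/(2\rho)$. We apply
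\eqref{eq:concentration} with $V=q_t/(2\rho)$ and $u=\ell_t/(4\rho)$. If
$\ell_t^2=\Lambda\rho T$, then $2u^2/T=\Lambda/(8\rho)\ge\ln(4T)$. If
$\ell_t^2=\Lambda q_t$, then $u\le V$ gives
\[
 \frac{u^2}{2V+2u/3}\ge\frac{u^2}{3V}=\frac{\ell_t^2}{24\rho q_t}=\ln(4T).
\]
In both cases, $\Pr[|D_t-q'_t|\ge\ell_t/2]\le1/(2T)$. By a union bound,
\eqref{eq:demand} holds with probability at least $1/2$.

Fix such an outcome. Since the menu is fair, the instance with supplies
$D_1,\dots,D_T$ has a complete TEF1 allocation. Use it for the first $D_t$
items of each batch $t$, and leave the remaining $q_t-D_t\le\ell_t$ items
unassigned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Apply Theorem~\ref{thm:partial} a total of $k-1$ times, each time to the items
that are still unassigned. These items form an instance with the same weights
and the same $T$, possibly with empty batches. After $j\ge1$ applications, each
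batch has at most $\Lambda T^{2^{-j}}$ unassigned items. For $j=1$, this holds
because $\sqrt{\Lambda\rho T}\le\Lambda\sqrt T$. The inductive step follows
from $\sqrt{\Lambda\cdot\Lambda T^{2^{-j}}}=\Lambda T^{2^{-(j+1)}}$.

At the end, at most $\Lambda T^{1+2^{1-k}}\le n$ items remain. Give them to
distinct agents. This allocation of the remaining items is TEF1, since each of
its bundles has at most one item. We have now divided all items among $k$ TEF1
allocations, and their union is TEF$k$ by Lemma~\ref{lem:union}.
\end{proof}

\section{Proof of Proposition~\ref{prop:ordinal}}
\label{app:ordinal}

\citet{Schmidt1972} proved that there is an absolute constant $c>0$ with the
following property. For any $P\ge1$ points in $[0,1)^2$, not necessarily
distinct, there are $x,y\in[0,1]$ such that the number of points in
$[0,x)\times[0,y)$ differs from $Pxy$ by at least $c\ln P$.

\begin{proof}
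Let $G$ be the least integer greater than $k+\exp((2k+2)/c)$. Take $G$
identical agents and one item $(a,b)$ for each pair in $[G]^2$. The items
arrive in lexicographic order, and item $(a,b)$ has weight $2G-b$. There are
$G^2=2^{O(k)}$ items, and $\rho\le2$.

Suppose that the $r$-fold replica has a complete ordinally TEF$k$ allocation.
Consider the moment when all items with first coordinate at most $a$ have
arrived, and take the threshold $2G-b$. The items counted are the $rab$ copies
of the items in $[a]\times[b]$. They are shared among $rG$ agents whose counts
differ by at most $k$. Each agent's count is therefore within $k$ of $ab/G$.

Fix an agent, and let $P$ be her final number of items, so that $|P-G|\le k$.
Represent each of her items $(a,b)$ by the point $((a-1)/G,(b-1)/G)$. For
$x,y\in[0,1]$, the points in $[0,x)\times[0,y)$ correspond to her items in
$[a]\times[b]$, where $a=\lceil Gx\rceil$ and $b=\lceil Gy\rceil$, and there
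are none if $ab=0$. We have $0\le ab/G-Gxy\le(a+b)/G\le2$. Hence the number of
these points differs from $Gxy$ by at most $k+2$, and from $Pxy$ by at most
$2k+2$. However, $c\ln P\ge c\ln(G-k)>2k+2$, contradicting Schmidt's theorem.
\end{proof}

\end{document}
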